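\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\newcommand{\M}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Exp}{\mathrm{Exp}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Vector-valued holomorphic phase retrieval]{Quasi-abelian functions and vector-valued holomorphic phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liehr proved that entire functions are determined by their modulus on the lines $\R+i\Lambda$ exactly when $\Lambda$ lies in no arithmetic progression. We extend this theorem to entire maps into $\C^n$, which are to be recovered from their norm up to a unitary matrix. An explicit family of $O(n\log n)$ parallel lines suffices, with no growth assumption. For uniformly recurrent $\Lambda$, uniqueness holds for every $n$ if and only if $\Lambda$ lies in the zero set of no nonzero quasi-abelian function, that is, of no rational function on a commutative algebraic group evaluated along a one-parameter subgroup. For maps of exponential type the corresponding characterization holds for arbitrary $\Lambda$, with exponential polynomials as the only obstruction, and exactly $4n-1$ generic lines are needed. As a consequence, finitely many positions of a Hermite window determine every mixed state of a given rank.
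\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{General statement}

Let $\Oc_n$ be the space of entire maps $F:\C\to\C^n$, and let $\|\cdot\|$ be the Euclidean norm. We write $F\sim H$ if $F=UH$ for a constant unitary matrix $U$. A set $\mathcal U\subseteq\C$ is a \emph{uniqueness set} for a class $\mathcal F\subseteq\Oc_n$ if all $F,H\in\mathcal F$ satisfy
$$
\|F(z)\|=\|H(z)\|,\ z\in\mathcal U\quad\implies\quad F\sim H.
$$
For $n=1$ this is holomorphic phase retrieval. For $n>1$ it is an instance of vector-valued phase retrieval in the sense of \cite{CCS}, and it arises when a pure quantum state is replaced by a mixed state of rank $n$.

The scalar problem has been studied on intersecting lines and on circles \cite{Jaming,Perez,CP}, and on parallel lines \cite{MW,Wellershoff}. Equidistant parallel lines never give uniqueness \cite{AW}. Liehr \cite[Theorem 1.1]{Liehr} showed that there is no other obstruction: for $\theta\in\R$ and $\Lambda\subseteq\R$, the set $e^{i\theta}(\R+i\Lambda)$ is a uniqueness set for $\Oc_1$ if and only if $\Lambda$ is not contained in an arithmetic progression $a\Z+b$. He credits the case of three lines and functions of finite order to Jaming.

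These results rest on the quotient $F/H$ and on its zeros and poles, which have no counterpart for $n>1$. The criterion itself also fails, since no three parallel lines suffice for $\Oc_2$ (Remark \ref{rem:lower}). This leads to the following question.

\begin{quote}
\emph{Which sets take the place of arithmetic progressions for vector-valued entire functions?}
\end{quote}

We first fix $n$. Given $\Lambda\subseteq\R$ and a point $\lambda_0\in\Lambda$, let $\Lambda^{(n)}$ be the set of all numbers
$$
\lambda_0+\sum_{j=1}^m k_j(\lambda_j-\lambda_0),\qquad k_j\in\N_0,\quad \prod_{j=1}^m(k_j+1)\le 2n,
$$
where $m\in\N$ and $\lambda_1,\dots,\lambda_m\in\Lambda$ are distinct. A set $L\subseteq\N_0^2$ is a \emph{lower set} if it contains, along with any point, all coordinatewise smaller points of $\N_0^2$.

\begin{theorem}\label{thm:rank}
Let $\theta\in\R$, and let $\mathcal F\subseteq\Oc_n$ be a vector space which contains $e^{\xi z}v$ for all $\xi\in\C\setminus\{0\}$ and $v\in\C^n$.
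\begin{enumerate}
\item For $\lambda_0\in\Lambda\subseteq\R$, the set $e^{i\theta}(\R+i\Lambda^{(n)})$ is a uniqueness set for $\mathcal F$ if and only if $\Lambda$ is not contained in an arithmetic progression.
\item Let $\alpha\in\R\setminus\Q$, let $L$ be a lower set, and let $\Lambda=\{j+k\alpha:(j,k)\in L\}$. Then $e^{i\theta}(\R+i\Lambda)$ is a uniqueness set for $\mathcal F$ if and only if $L$ contains every $(j,k)\in\N_0^2$ with $(j+1)(k+1)\le 2n$.
\end{enumerate}
\end{theorem}

Since $\Lambda^{(1)}=\Lambda$, Liehr's theorem is the case $n=1$ of the first part. By the second part,
$$
\sum_{j=1}^{2n}\lfloor 2n/j\rfloor\le 2n(1+\log 2n)
$$
parallel lines determine every element of $\Oc_n$. For $n=1,2,3$ these are $3$, $8$ and $14$ lines. The index set is a hyperbolic cross. Sauer \cite{Sauer} used such sets in Prony's problem for exponential sums, and we adapt his lower set argument to arbitrary entire functions.

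Our main result identifies the obstructions to uniqueness for all $n$ at once. We call a meromorphic function $\phi$ on $\C$ \emph{quasi-abelian} if $\phi=R\circ\gamma$, where $R$ is a rational function on a connected commutative complex algebraic group $\mathbf G$, and $\gamma:\C\to\mathbf G$ is a holomorphic homomorphism with Zariski dense image. These functions form a field. It contains the exponential polynomials, the elliptic functions, and the restrictions of abelian functions to complex lines.

A nonempty set $\Lambda\subseteq\R$ is \emph{uniformly recurrent} if, for every finite $A\subseteq\Lambda$ and every $\varepsilon>0$, the set of return times
$$
T(A,\varepsilon)\coloneqq\{\tau\in\R: A+\tau\subseteq\Lambda+(-\varepsilon,\varepsilon)\}
$$
is relatively dense, that is, meets all intervals of some fixed length. Examples are arbitrary unions of infinite arithmetic progressions, the perturbations $\{j+p_j:j\in\Z\}$ with $(p_j)$ almost periodic, and repetitive quasicrystals such as the Fibonacci chain.

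\begin{theorem}\label{thm:main}
Let $\theta\in\R$, and let $\Lambda\subseteq\R$ be uniformly recurrent. Then $e^{i\theta}(\R+i\Lambda)$ is a uniqueness set for $\Oc_n$ for every $n\in\N$ if and only if no nonzero quasi-abelian function vanishes on $\Lambda$.
\end{theorem}

Arithmetic progressions are the sets obtained from a single point of the group $\mathbf G=\C\setminus\{0\}$. Theorem \ref{thm:main} says that in higher rank this group is replaced by an arbitrary commutative algebraic group, and the point by a hypersurface. No growth or algebraicity is assumed of the maps; the group is constructed in the proof.

\subsection{Maps of exponential type}

Let $\Exp_n\subseteq\Oc_n$ consist of the maps with $\|F(z)\|\le Ce^{C|z|}$ for some $C$. In this class no recurrence is required, and the generic number of lines can be found exactly.

\begin{theorem}\label{thm:exp}
Let $\theta\in\R$.
\begin{enumerate}
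\item For an arbitrary $\Lambda\subseteq\R$, the set $e^{i\theta}(\R+i\Lambda)$ is a uniqueness set for $\Exp_n$ for every $n\in\N$ if and only if no nonzero exponential polynomial vanishes on $\Lambda$.
\item Let $n,m\in\N$. For almost every $(\lambda_1,\dots,\lambda_m)\in\R^m$, the set $e^{i\theta}(\R+i\{\lambda_1,\dots,\lambda_m\})$ is a uniqueness set for $\Exp_n$ if and only if $m\ge 4n-1$.
\end{enumerate}
\end{theorem}

In the scalar case the answer does not depend on the growth of the functions. One might therefore expect exponential polynomials to be the only obstruction in Theorem \ref{thm:main} as well. This is false.

\begin{proposition}\label{prop:theta}
There is a uniformly recurrent set $\Lambda$ such that $e^{i\theta}(\R+i\Lambda)$ is a uniqueness set for every $\Exp_n$, but not for $\Oc_2$. Uniqueness already fails among the maps in $\Oc_2$ whose components lie in the Fock space $\Oc_1\cap L^2(\C,e^{-\pi|z|^2})$.
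\end{proposition}

\subsection{Mixed states and Hermite windows}

For $f\in L^2(\R,\C^n)$ and $g\in L^2(\R)$, consider the short-time Fourier transform
$$
V_gf(x,\omega)=\int_\R f(t)\overline{g(t-x)}e^{-2\pi i\omega t}\,dt\in\C^n.
$$
The function $\|V_gf\|^2$ is the spectrogram of the mixed state $\sum_j f_j\otimes\overline{f_j}$, and knowing this state amounts to knowing $f$ up to a unitary matrix. We say that $\mathcal U\subseteq\R^2$ \emph{determines states of rank $n$} for the window $g$ if $\|V_gf\|=\|V_gh\|$ on $\mathcal U$ implies $f\sim h$ for all $f,h\in L^2(\R,\C^n)$. Let $R_\theta$ be the rotation of $\R^2$ by $\theta$.

\begin{theorem}\label{thm:stft}
Let $g(t)=P(t)e^{-\pi t^2}$, where $P\ne0$ is a polynomial of degree $p$. If $\R+i\Lambda$ is a uniqueness set for $\Oc_{n(p+1)^2}$, then $R_\theta(\R\times\Lambda)$ determines states of rank $n$ for $g$. For $p=0$, the conditions in the two parts of Theorem \ref{thm:rank} are necessary and sufficient for $R_\theta(\R\times\Lambda^{(n)})$ and $R_\theta(\R\times\Lambda)$, respectively, to determine states of rank $n$.
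\end{theorem}

For example, $8$ positions of a Gaussian window determine every state of rank two, and $20$ positions of the first Hermite function determine every $f\in L^2(\R)$. Equidistant positions fail for every window \cite{GL}. For scalar signals and the windows above, uniformly discrete uniqueness sets were recently constructed in \cite{DGLT}. Those sets are spread over a sequence of growing annuli, whereas ours use finitely many window positions and all frequencies.

\subsection{What remains open}

We have not been able to remove the recurrence assumption from Theorem \ref{thm:main}. It is used only for sufficiency; see also Remark \ref{rem:limits}. Nor do we know whether $4n-1$ generic lines suffice for $\Oc_n$ when $n\ge2$. The least number of parallel lines in a uniqueness set for $\Oc_n$ lies between $2n+1$ and $2n(1+\log 2n)$.

\section{Proof of Theorem \ref{thm:rank}}\label{sec:rank}

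The classes $\Oc_n$ and $\Exp_n$, the Fock space and the set of exponential sums are invariant under rotations. In Sections \ref{sec:rank}--\ref{sec:exp} we may therefore take $\theta=-\pi/2$, so that the lines are $\Lambda+i\R$.

A \emph{kernel} is a function
\begin{equation}\label{eq:kernel}
K(z,w)=\sum_{j=1}^N f_j(z)g_j(w)=f(z)\cdot g(w)
\end{equation}
with $f_j,g_j$ entire. Its \emph{rank} is the least possible $N$. We always use a shortest representation, so that both $(f_j)$ and $(g_j)$ are linearly independent over $\C$. We say that $K$ \emph{annihilates} $\Lambda$ if $K(z,w)=0$ whenever $z+w\in\Lambda$. The rank of an exponential polynomial $\psi$ is the rank of the kernel $\psi(z+w)$. It equals the least order of a homogeneous linear differential equation with constant coefficients that $\psi$ satisfies.

The following lemma is the classical polarization argument, as in \cite{Calabi}.

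\begin{lemma}\label{lem:kernel}
Let $\Lambda\subseteq\R$.
\begin{enumerate}
\item If $\Lambda+i\R$ is not a uniqueness set for $\Oc_n$, then a nonzero kernel of rank at most $2n$ annihilates $\Lambda$. If it is not a uniqueness set for $\Exp_n$, the $f_j$ can be chosen of exponential type.
\item If a nonzero kernel of rank at most $n$ annihilates $\Lambda$, then $\Lambda+i\R$ is not a uniqueness set for $\Oc_n$.
\item Let $\psi$ be an exponential polynomial of rank at most $n$ such that $\re\psi$ vanishes on $\Lambda$ but not on all of $\R$. Then $\Lambda+i\R$ is not a uniqueness set for $\Exp_n$. If $\psi$ is a linear combination of exponentials, it is not a uniqueness set for any $\mathcal F$ as in Theorem \ref{thm:rank}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F\not\sim H$ have equal norms on $\Lambda+i\R$, and put
$$
K(z,w)=\langle F(2z),F(2\bar w)\rangle-\langle H(2z),H(2\bar w)\rangle.
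$$
Two families of vectors in $\C^n$ with the same inner products differ by a unitary matrix, so $K\neq0$. For $\lambda\in\Lambda$, the entire function $K(z,\lambda-z)$ vanishes on the line $2\re z=\lambda$, and hence everywhere. The $f_j$ are linear combinations of the components of $F(2z)$ and $H(2z)$.

(2) Put $A(z)=f(z/2)$ and $B(z)=\overline{g(\bar z/2)}$, adding zero components if necessary. Then $\langle A(z),B(z)\rangle=K(z/2,\bar z/2)$ vanishes on $\Lambda+i\R$ but not identically. After replacing $A$ by $iA$ if necessary, the same is true of its real part. The claim follows from
\begin{equation}\label{eq:polar}
\|A+B\|^2-\|A-B\|^2=4\re\langle A,B\rangle.
\end{equation}

(3) For $K(z,w)=\psi(z+w)$ the same construction gives $\langle A(z),B(z)\rangle=\psi(\re z)$, and \eqref{eq:polar} applies. The components of $A\pm B$ are exponential polynomials, and they are linear combinations of exponentials if $\psi$ is. Multiplying both maps by a common exponential makes all frequencies nonzero.
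\end{proof}

Let $\M$ be the field of meromorphic functions on $\C$. From now on, a \emph{subspace} is an $\M$-linear subspace of $\M^N$, and its dimension is taken over $\M$. For a subspace $U$, a number $t\in\R$ and a set $A\subseteq\R$, we write
$$
U_t\coloneqq\{u(\cdot+t):u\in U\},\qquad U[A]\coloneqq\sum_{a\in A}U_a,\qquad U\langle A\rangle\coloneqq\bigcap_{a\in A}U_{-a}.
$$
We use the same notation when $A$ is a tuple. Each of these sums and intersections is attained on a finite subset of $A$.

Given a nonzero kernel \eqref{eq:kernel}, put $J\coloneqq\M f$. If $K$ annihilates $\Lambda$, then $f(z+\lambda)\cdot g(-z)=0$ for all $\lambda\in\Lambda$, and so
\begin{equation}\label{eq:proper}
J[\Lambda]\ne\M^N.
\end{equation}

\begin{lemma}\label{lem:discrete}
For every subspace $W\neq\M^N$, the set $Z(W)\coloneqq\{t\in\R:J_t\subseteq W\}$ is locally finite.
\end{lemma}

\begin{proof}
Choose a nonzero vector $h$ of entire functions with $h\cdot u=0$ for all $u\in W$, and a point $z_0$ with $h(z_0)\neq0$. The entire function $t\mapsto h(z_0)\cdot f(z_0+t)$ vanishes on $Z(W)$. It is nonzero because the $f_j$ are linearly independent.
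\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
\textbf{Step 1: necessity.} If $\Lambda\subseteq a\Z+b$, where we may assume $a\ne0$, then $\Lambda^{(n)}\subseteq a\Z+b$. Lemma \ref{lem:kernel}(3) applies with $\psi(t)=ie^{\pi i(t-b)/a}$.

In part (2), suppose that $(p,q)\notin L$ and $(p+1)(q+1)\le2n$. Every $(j,k)\in L$ has $j<p$ or $k<q$. Hence
$$
\prod_{0\le j<p}\sin\frac{\pi(t-j)}{\alpha}\prod_{0\le k<q}\sin\pi(t-k\alpha)
$$
vanishes on $\Lambda$. The frequencies of this real trigonometric polynomial form a symmetric set with at most $2n$ elements, so at most $n$ of them are nonnegative. It is therefore the real part of a linear combination of at most $n$ exponentials, and Lemma \ref{lem:kernel}(3) applies again.

\textbf{Step 2: sufficiency.} It is enough to treat part (1), since part (2) then follows by considering $\{0,1,\alpha\}$ with $\lambda_0=0$. Suppose that $\Lambda^{(n)}+i\R$ is not a uniqueness set for $\Oc_n$. By Lemma \ref{lem:kernel}(1) and \eqref{eq:proper}, there is a kernel of rank $N\le2n$ with $W\coloneqq J[\Lambda^{(n)}]\ne\M^N$.

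Let $a_1,\dots,a_m$ be distinct elements of $\Lambda-\lambda_0$, and put $v_k=f(\cdot+\lambda_0+\sum_j k_ja_j)$ for $k\in\N_0^m$. Order $\N_0^m$ first by total degree and then lexicographically. Call $k$ \emph{essential} if $v_k$ is not in the $\M$-span of its predecessors. The vectors with essential indices are linearly independent and span all the $v_k$. In particular, at most $N$ indices are essential.

If $k$ is not essential, then translating the linear relation for $v_k$ shows that no $k+l$ with $l\in\N_0^m$ is essential. Thus, if $k$ is essential, so are all $\prod_j(k_j+1)$ indices which are coordinatewise at most $k$. This gives $\prod_j(k_j+1)\le 2n$, and so $v_k\in W$. Consequently all $v_k$ lie in $W$.

We have shown that $W=J[\lambda_0+S]$, where $S$ is the additive semigroup generated by $\Lambda-\lambda_0$. For $a\in S$ it follows that $W_a\subseteq W$, and $W_a=W$ by comparing dimensions. Hence $Z(W)$ contains $\lambda_0+S-S$. By Lemma \ref{lem:discrete} the group $S-S$ is discrete, so $\Lambda$ lies in an arithmetic progression.
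\end{proof}

\begin{remark}\label{rem:lower}
No $2n$ parallel lines form a uniqueness set for $\Exp_n$. Indeed, for distinct $\lambda_1,\dots,\lambda_{2n}$ the function $\prod_{k=2}^{2n}\sin\frac{\pi(t-\lambda_k)}{\lambda_2-\lambda_1}$ vanishes at every $\lambda_k$, and it is the real part of a linear combination of $n$ exponentials.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Starting from \eqref{eq:proper}, we shall show that $J[\Lambda]$ depends almost periodically on translations. This provides a topology in which $\Lambda$ can be cut into small pieces. A Taylor expansion then shows that the subspace belonging to a suitable piece is either periodic or satisfies an addition theorem.

We begin with the link between addition theorems and algebraic groups. It belongs to the theory of Weierstrass and Painlev\'e \cite{Painleve}; we include a proof of the form that we need. For a complex vector space $V\subseteq\M$, let $V/V$ denote the set of quotients $u/v$ with $u,v\in V$ and $v\neq0$.

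\begin{lemma}\label{lem:addition}
For $\phi\in\M$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\phi$ is quasi-abelian.
\item[(b)] $\phi(z+w)$ is a quotient of two kernels.
\item[(c)] There is a finite-dimensional complex vector space $V\subseteq\M$ such that the set of $w$ with $\phi(\cdot+w)\in V/V$ has an accumulation point in $\C$.
\end{enumerate}
In particular, the quasi-abelian functions form a field which is invariant under affine changes of the variable.
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). The rational function $R(xy)$ on $\mathbf G\times\mathbf G$ is a quotient of two elements of $\C(\mathbf G)\otimes\C(\mathbf G)$. Substitute $x=\gamma(z)$ and $y=\gamma(w)$, and clear denominators.

(b)$\Rightarrow$(c). Let $\phi(z+w)=P(z,w)/Q(z,w)$, and let $V$ be spanned by the functions of $z$ that occur in $P$ and $Q$. Given $w$, let $k$ be minimal with $\partial_w^kQ(\cdot,w)\neq0$. Then $\phi(\cdot+w)=\partial_w^kP(\cdot,w)/\partial_w^kQ(\cdot,w)$. So \emph{all} translates of $\phi$ lie in $V/V$.

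(c)$\Rightarrow$(b). Let $e_1,\dots,e_k$ be a basis of $V$, let $w_0$ be the accumulation point, and let $L_\phi$ be the field generated over $\C$ by the translates of $\phi$. For each $z$ which is not a pole of $\phi(\cdot+w_0)$ or of an $e_j$, form the row
$$
\big(e_1(z),\dots,e_k(z),-\phi(z+\cdot)e_1(z),\dots,-\phi(z+\cdot)e_k(z)\big)\in L_\phi^{2k}.
$$
The determinant of any $2k$ such rows is holomorphic near $w_0$, and its zeros accumulate at $w_0$. It therefore vanishes. Hence there are $b_j,d_j\in L_\phi$, not all zero, with
\begin{equation}\label{eq:add}
\sum_j e_j(z)b_j(w)=\phi(z+w)\sum_j e_j(z)d_j(w).
\end{equation}
The sum on the right is nonzero because the $e_j$ are independent. Clearing denominators gives (b).

(b)$\Rightarrow$(a). Let $L$ be the field generated over $\C$ by all translates of $\phi(z)$ and $\phi(-z)$. By the proof of (b)$\Rightarrow$(c), it is a subfield of a finitely generated field, and hence finitely generated, say by $u_1,\dots,u_m$. Let $V_k$ be the space of polynomials of degree at most $k$ in the $u_j$. For each $h\in L$ there is a $k$ such that $h(\cdot+w)\in V_k/V_k$ for uncountably many $w$. By \eqref{eq:add}, applied to $h$, the function $h(z+w)$ is rational in the $u_j(z)$ and $u_j(w)$.

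Let $X\subseteq\C^m$ be the Zariski closure of the image of $\gamma=(u_1,\dots,u_m)$. We have obtained a rational map $\mu:X\times X\dashrightarrow X$ with $\mu(\gamma(z),\gamma(w))=\gamma(z+w)$. By Zariski density it is dominant, commutative and associative. The map $(x,y)\mapsto(x,\mu(x,y))$ is birational, because $w=(z+w)+(-z)$ and $L$ is invariant under $z\mapsto-z$.

Weil's theorem \cite{Weil} states that an irreducible variety with an associative rational law, for which $(x,y)\mapsto(x,xy)$ and $(x,y)\mapsto(xy,y)$ are birational, is birationally equivalent to a connected algebraic group in such a way that the law becomes the group law. We may thus regard $\gamma$ as a map into a commutative algebraic group, holomorphic outside a discrete set. The identity $\gamma(z+w)=\gamma(z)\gamma(w)$ extends it to a holomorphic homomorphism on $\C$. Since $\phi\in L$, this proves (a).
\end{proof}

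Next we put a metric on the set of subspaces. The values of a basis of $U$ at $x\in\R$ span a space $U(x)\subseteq\C^N$ of dimension $\dim U$, except on a locally finite set. Dividing the Pl\"ucker coordinates by a common power of $x-x_0$ at each exceptional point $x_0$, we extend $U(x)$ to a real-analytic map from $\R$ to the Grassmannian. Let $P_U(x)$ be the orthogonal projection onto $U(x)$, and define
$$
d(U,V)\coloneqq\int_\R\|P_U(x)-P_V(x)\|\,e^{-|x|}\,dx.
$$
For almost every $x$, evaluation at $x$ commutes with a given finite sum or intersection. Moreover, a $d$-convergent sequence has a subsequence which converges almost everywhere, and $d(U_t,V_t)\le e^{|t|}d(U,V)$. The corresponding facts in $\C^N$ and dominated convergence therefore give the following.
\begin{itemize}
\item The dimension is locally constant, inclusion is a closed relation, and $(t,U)\mapsto U_t$ is continuous.
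\item The dimension of $U^1+\dots+U^m$ is lower semicontinuous in $(U^1,\dots,U^m)$, and that of $U^1\cap\dots\cap U^m$ is upper semicontinuous. The sum and the intersection are continuous on any set of tuples on which their dimension is constant.
\end{itemize}
We call $(I,W)$ a \emph{pair for} $\Lambda$ if $W=I[\Lambda]$ and $I=W\langle\Lambda\rangle$. For any subspace $U$, the choice $W=U[\Lambda]$, $I=W\langle\Lambda\rangle$ gives a pair with $U\subseteq I$.

\begin{lemma}\label{lem:ap}
Let $(I,W)$ be a pair for a uniformly recurrent set $\Lambda$, and let $r=\dim I$.
\begin{enumerate}
\item There are $m\in\N$ and a compact set $\Bc\subseteq\R^m$ such that $\dim W\langle B\rangle=r$ for all $B\in\Bc$, and the compact set $\{W\langle B\rangle:B\in\Bc\}$ contains every $I_\tau$, $\tau\in\R$.
\item Put $|\tau|_I\coloneqq\sup_{\sigma\in\R}d(I_{\sigma+\tau},I_\sigma)$. There is a finite set $A\subseteq\Lambda$ such that
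$$
\sup\{|\tau|_I:\tau\in T(A,\varepsilon)\}\to0\qquad(\varepsilon\to0).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Observe that $I_\tau=W\langle\Lambda-\tau\rangle$ and $W_{-\tau}=I[\Lambda-\tau]$.

(1) Choose $A\in\Lambda^m$ with $W\langle A\rangle=I$, and $\varepsilon>0$ such that $\dim W\langle A'\rangle\le r$ whenever $|A'-A|_\infty\le\varepsilon$. Let every closed interval of length $\ell$ meet $T(A,\varepsilon)$. Define $\Bc$ as the set of tuples $B=A'+s$ with $|A'-A|_\infty\le\varepsilon$, $0\le s\le\ell$ and $\dim W\langle B\rangle\ge r$. This set is compact, the dimension equals $r$ on it, and so $B\mapsto W\langle B\rangle$ is continuous on $\Bc$.

Given $\tau$, choose $s\in[0,\ell]$ with $\tau+s\in T(A,\varepsilon)$. There is then an $A'$ as above such that $B=A'+s$ has its entries in $\Lambda-\tau$. Thus $I_\tau\subseteq W\langle B\rangle$. It follows that $B\in\Bc$ and $I_\tau=W\langle B\rangle$.

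(2) The same argument with sums in place of intersections shows that the closure $X$ of $\{W_t:t\in\R\}$ is compact. Taking $s=0$ and letting $\varepsilon\to0$, it also shows that the return times of $W$ to each of its neighbourhoods are relatively dense. By Birkhoff's recurrence criterion $X$ is minimal: it has no nonempty proper closed invariant subset.

The function $U\mapsto\dim U\langle\Lambda\rangle$ is upper semicontinuous and translation invariant. It is therefore constant on $X$, with value $r$. By compactness there is a single finite $A\subseteq\Lambda$ with $\dim U\langle A\rangle=r$ for all $U\in X$.

Now let $\tau_\nu\in T(A,1/\nu)$ and $\sigma_\nu\in\R$. Passing to a subsequence, assume that $W_{\sigma_\nu}\to U\in X$. Choose tuples $A_\nu\to A$ with entries in $\Lambda-\tau_\nu$. Then $I_{\sigma_\nu+\tau_\nu}\subseteq W_{\sigma_\nu}\langle A_\nu\rangle$, with equality for large $\nu$ by upper semicontinuity. Hence $I_{\sigma_\nu+\tau_\nu}\to U\langle A\rangle$. Likewise $I_{\sigma_\nu}=W_{\sigma_\nu}\langle A\rangle\to U\langle A\rangle$. So $d(I_{\sigma_\nu+\tau_\nu},I_{\sigma_\nu})\to0$, which proves (2).
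\end{proof}

For the next two lemmas, let $\Lambda$ be uniformly recurrent and annihilated by a nonzero kernel. Put $W=J[\Lambda]\neq\M^N$ and $I=W\langle\Lambda\rangle\supseteq J$. The translation invariant pseudometric $|s-t|_I$ on $\R$ is continuous, since the orbit of $I$ has compact closure. By Lemma \ref{lem:ap}(2) it is totally bounded. Its completion is thus a compact metric abelian group $G$, with a continuous homomorphism $\iota:\R\to G$ of dense image.

Call a subspace $U$ \emph{$G$-continuous} if there is a continuous map $g\mapsto U_g$ on $G$ with $U_{\iota(t)}=U_t$. The subspace $I$ has this property. If $U$ and $V$ have it, then the dimensions of $U_g+V_g$ and $U_g\cap V_g$ are semicontinuous and invariant under $\iota(\R)$, and hence constant. So $U+V$ and $U\cap V$ are $G$-continuous. Consequently $U[A]$ and $U\langle A\rangle$ are $G$-continuous for every $A\subseteq\R$, and
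\begin{equation}\label{eq:commute}
(U[A])_g=\sum_{a\in A}U_{g+\iota(a)}.
\end{equation}

A \emph{piece} is a nonempty set of the form $\Lambda\cap\iota^{-1}(O)$ with $O\subseteq G$ open. Every piece $\Lambda'$ is uniformly recurrent. To see this, let $A'\subseteq\Lambda'$ be finite, take $A$ from Lemma \ref{lem:ap}(2), and let $\tau\in T(A\cup A',\varepsilon)$. If $\varepsilon$ is small, then any $\lambda\in\Lambda$ with $|\lambda-a-\tau|<\varepsilon$ for some $a\in A'$ has $|\lambda-a|_I$ small, and therefore belongs to $\Lambda'$.

A subspace $U$ is \emph{periodic} if $U_t=U$ for some real $t\neq0$. It is \emph{quasi-abelian} if it has a basis with quasi-abelian entries. The following dichotomy is the core of the proof. Its first step is in the spirit of the jet space method of Pillay and Ziegler \cite{PZ}.

\begin{lemma}\label{lem:dichotomy}
Every piece contains a piece $\Lambda'$ such that $I[\Lambda']$ is periodic or quasi-abelian.
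\end{lemma}

\begin{proof}
Among the pieces inside the given one, choose $\Lambda'$ such that $W'\coloneqq I[\Lambda']$ has minimal dimension. Put $I'\coloneqq W'\langle\Lambda'\rangle\supseteq I$. Then $(I',W')$ is a pair for $\Lambda'$, both subspaces are $G$-continuous, $W'\subseteq W$, and
\begin{equation}\label{eq:minimal}
I[\Lambda'']=I'[\Lambda'']=W'\quad\text{for every piece }\Lambda''\subseteq\Lambda'.
\end{equation}
Let $S$ be the closure of $\iota(\Lambda')$ in $G$. Let $\Kc\subseteq\M$ be the smallest field which contains $\C$ and the entries of the reduced echelon basis of $W'$, and which is closed under differentiation and real translations.

\textbf{Step 1: Taylor expansion.} We construct a complex vector space $\mathcal V\subseteq\Kc^N$ of at most countable dimension such that every $W'_{-s}$, $s\in S$, is spanned by elements of $\mathcal V$.

Take $\Bc\subseteq\R^m$ from Lemma \ref{lem:ap}(1) for the pair $(I',W')$, and let $r=\dim I'$. The set
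$$
\Bc_0\coloneqq\{B\in\Bc:W'\langle B\rangle=I'\}
$$
is finite by Lemma \ref{lem:discrete}. Indeed, $J\subseteq I'$, so the entries of its elements lie in $Z(W')$.

Write $W'=\ker Q$ with a matrix $Q$ over $\Kc$. Then $W'\langle B\rangle$ is the kernel of the matrix $Q(z;B)$ obtained by stacking $Q(z-b_1),\dots,Q(z-b_m)$. For $B\in\Bc$ this matrix has rank $N-r$ over $\M$. Fix $B_0\in\Bc_0$. There is a disc $D\subseteq\C$ such that, for $z\in D$ and $B\in\C^m$ near $B_0$, the matrix $Q(z;B)$ is holomorphic and a fixed minor of size $N-r$ has no zeros. Cramer's rule gives vectors $v^1(z;B),\dots,v^r(z;B)$, polynomial in the entries of $Q(z;B)$, which form a basis of $W'\langle B\rangle$ for all $B\in\Bc$ near $B_0$. All derivatives $\partial_B^\beta v^j(\cdot\,;B_0)$ belong to $\Kc^N$. Let $\mathcal V$ be their complex span, taken over all $\beta$, $j$ and $B_0\in\Bc_0$.

Fix $s\in S$, and let $E\coloneqq\{B\in\Bc:W'\langle B\rangle\subseteq W'_{-s}\}$. The points $\lambda\in\Lambda'$ with $\iota(\lambda)$ in a given open neighbourhood of $s$ form a piece. By \eqref{eq:commute} and \eqref{eq:minimal}, the corresponding subspaces $I'_{\iota(\lambda)-s}$ span $W'_{-s}$. Each of them equals $W'\langle B\rangle$ for some $B\in E$. If the neighbourhood is small, they are close to $I'$, and compactness of $\Bc$ then forces $B$ to be close to $\Bc_0$. Therefore
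\begin{equation}\label{eq:local}
W'_{-s}=\sum_{B\in E\cap O}W'\langle B\rangle\quad\text{for every neighbourhood $O$ of $\Bc_0$}.
\end{equation}

For $B_0\in\Bc_0$, let $\mathfrak a$ be the ideal of holomorphic germs at $B_0$ which vanish on $E$ near $B_0$. Let $\mathcal D(B_0)$ be the space of finite linear combinations $\ell=\sum_\beta c_\beta\partial_B^\beta|_{B_0}$, $c_\beta\in\C$, which vanish on $\mathfrak a$. Krull's intersection theorem gives $\mathfrak a=\bigcap_k(\mathfrak a+\mathfrak m^k)$, where $\mathfrak m$ is the maximal ideal. Hence a germ lies in $\mathfrak a$ if and only if every $\ell\in\mathcal D(B_0)$ vanishes on it.

Let $h$ be a vector of entire functions. If $h$ annihilates $W'_{-s}$, then $h(z)\cdot v^j(z;\cdot)\in\mathfrak a$ for every $z\in D$, and so $h\cdot\ell v^j=0$ for all $\ell\in\mathcal D(B_0)$. Conversely, suppose that $h\cdot\ell v^j=0$ for all $j$ and all $\ell\in\mathcal D(B_0)$. For each $z\in D$ there is then a $k\in\N$ such that
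$$
h(z)\cdot v^j(z;B)=0\qquad(1\le j\le r,\ B\in E,\ |B-B_0|<1/k).
$$
One value of $k$ serves uncountably many $z$, and hence all $z$ by the identity theorem. If this holds for every $B_0\in\Bc_0$, then $h$ annihilates $W'_{-s}$ by \eqref{eq:local}. Thus $W'_{-s}$ has the same annihilator as the family of vectors $\ell v^j\in\mathcal V$, and so it is spanned by them.

\textbf{Step 2: uniformity.} The $\C$-algebra generated by the entries of elements of $\mathcal V$ is an increasing union of finite-dimensional spaces $V_k\subseteq\Kc$. Let $S_k$ be the set of $s\in S$ for which $W'_{-s}$ has a Pl\"ucker vector with entries in $V_k$. By Step 1, $S=\bigcup_kS_k$.

Each $S_k$ is closed. Indeed, let $s_\nu\in S_k$ tend to $s$, and normalize the Pl\"ucker vectors $p_\nu$ using a norm on $V_k$. Along a subsequence, $p_\nu\to p\ne0$ and $W'_{-s_\nu}(x)\to W'_{-s}(x)$ almost everywhere. So $p(x)$ represents $W'_{-s}(x)$ almost everywhere, and $p$ is a Pl\"ucker vector of $W'_{-s}$. By Baire's theorem some $S_k$ has interior points in $S$. Hence there is a piece $\Lambda''\subseteq\Lambda'$ with $\iota(\Lambda'')\subseteq S_k$.

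Consider the set of $h\in\Kc$ for which there is a finite-dimensional $V\subseteq\Kc$ with
\begin{equation}\label{eq:tame}
h(\cdot-\lambda)\in V/V\qquad(\lambda\in\Lambda'').
\end{equation}
It contains the entries of the reduced echelon basis of $W'$, since these are quotients of Pl\"ucker coordinates up to sign. It is also a field containing $\C$, closed under differentiation and real translations. So it is all of $\Kc$.

We apply this twice. Given $h\in\Kc$, choose $V$ as in \eqref{eq:tame}, a basis $e_1,\dots,e_l$ of $V$, and spaces $V^1,\dots,V^l$ as in \eqref{eq:tame} for $e_1,\dots,e_l$. If $\widetilde V$ is the span of all products $u_1\cdots u_l$ with $u_j\in V^j$, then
\begin{equation}\label{eq:twice}
h(\cdot-\lambda-\lambda')\in\widetilde V/\widetilde V\qquad(\lambda,\lambda'\in\Lambda'').
\end{equation}

\textbf{Step 3: the dichotomy.} If $\Lambda''+\Lambda''$ has an accumulation point, then \eqref{eq:twice} and Lemma \ref{lem:addition} show that every $h\in\Kc$ is quasi-abelian. Hence so is $W'$.

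Otherwise $\Lambda''+\Lambda''$ is locally finite. The set $\Lambda''$ is uniformly recurrent, and thus relatively dense. Writing $\lambda-\lambda'=(\lambda+\mu)-(\lambda'+\mu)$ with $\mu\in\Lambda''$ at bounded distance from $-\lambda$, we see that $\Lambda''-\Lambda''$ is locally finite as well. By \eqref{eq:minimal} there is a finite $A\subseteq\Lambda''$ with $I[A]=W'$. Uniform recurrence provides arbitrarily good approximate translates of $A$ far out in $\Lambda''$. Since $\Lambda''-\Lambda''$ is locally finite, a sufficiently good one is an exact translate $A+t$ with $t\ne0$. Then $W'_t=I[A+t]\subseteq W'$, and so $W'_t=W'$.
\end{proof}

A periodic subspace need not be quasi-abelian, so the periodic pieces require a separate argument.

\begin{lemma}\label{lem:periodic}
The pieces $\Lambda'$ for which $I[\Lambda']$ is periodic are all contained in one finite union $Y$ of arithmetic progressions, which can be chosen closed with respect to $|\cdot|_I$.
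\end{lemma}

\begin{proof}
We may assume that such pieces exist. The sum $U\subseteq W$ of the corresponding subspaces is a sum of finitely many of them, say $U^1,\dots,U^k$. Each of the pieces $\Lambda'$ lies in the periodic set $Z(I[\Lambda'])\subseteq Z(U)$. It therefore suffices to cover all infinite arithmetic progressions contained in $Z(U)$.

The periods of $U^j$ form a group $a_j\Z$ with $a_j>0$, because $Z(U^j)$ is nonempty and locally finite. So $t\mapsto U^j_t$ induces a homeomorphism of $\R/a_j\Z$ onto its image. As $U^j$ is $G$-continuous, the natural map $\kappa:\R\to\prod_j\R/a_j\Z$ is continuous with respect to $|\cdot|_I$. The closure of its image is a torus $\mathbb T$.

For $x\in\R$ and $u\in\mathbb T$, consider the matrix with blocks
$$
\big[\,f(x),\ P_{U^1}(x-u_1),\ \dots,\ P_{U^k}(x-u_k)\,\big].
$$
If $u=\kappa(t)$ with $t\in Z(U)$, its rank is at most $\dim U$ for almost every $x$, and hence for every $x$. If $u=\kappa(t)$ with $t\notin Z(U)$, its rank is $\dim U+1$ for some $x$. Fixing such an $x$ and a suitable minor, we obtain a real-analytic function $\Phi\neq0$ on $\mathbb T$ which vanishes on $\kappa(Z(U))$.

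By a \emph{wall} we mean a coset of a subtorus of codimension one in $\mathbb T$. Every wall is a level set of a nontrivial character. For $a>0$, the closure $H$ of $\kappa(a\Z)$ satisfies $H+\kappa([0,a])=\mathbb T$, so it has codimension at most one. If $a\Z+b\subseteq Z(U)$, then $\Phi$ vanishes on $H+\kappa(b)$, which is therefore a finite union of walls.

The function $\Phi$ vanishes on only finitely many walls. To see this, write $\mathbb T$ as a product of circles and fix $u_0$ with $\Phi(u_0)\ne0$. Every wall meets one of the coordinate circles through $u_0$, and $\Phi$ has finitely many zeros on these circles. Each such zero lies on only finitely many of the walls in question, since the lowest nonzero homogeneous Taylor polynomial of $\Phi$ at that point cannot vanish on infinitely many hyperplanes.

Let $Y$ be the preimage under $\kappa$ of the union of these walls. It is closed with respect to $|\cdot|_I$. The preimage of each wall is a level set of a nontrivial character of $\R$, and hence an arithmetic progression.
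\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: necessity.} Let $\phi\neq0$ be quasi-abelian and vanish on $\Lambda$. By Lemma \ref{lem:addition} there are nonzero kernels $P,Q$ with $P(z,w)=\phi(z+w)Q(z,w)$. Then $P$ annihilates $\Lambda$, and Lemma \ref{lem:kernel}(2) shows that uniqueness fails for some $n$.

\textbf{Step 2: sufficiency.} Suppose that uniqueness fails for some $n$. By Lemma \ref{lem:kernel}(1) we are in the setting of Lemmas \ref{lem:dichotomy} and \ref{lem:periodic}. Let $U\subseteq W$ be the sum of all quasi-abelian subspaces $I[\Lambda']$, where $\Lambda'$ is a piece. It is a finite sum, so $U$ is quasi-abelian and $G$-continuous. With $Y$ from Lemma \ref{lem:periodic}, the set
$$
C\coloneqq\{t\in\R:I_t\subseteq U\}\cup Y
$$
is closed with respect to $|\cdot|_I$. If $\Lambda\setminus C$ were nonempty, it would be a piece. By Lemma \ref{lem:dichotomy} it would contain a piece lying in $C$, which is absurd. Hence $\Lambda\subseteq C\subseteq Z(U)\cup Y$.

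Let $M$ be a matrix with quasi-abelian entries whose columns form a basis of $U$, and fix $t_0\in\R\setminus Z(U)$. Some maximal minor $\Delta(z,t)$ of the matrix $[f(z),M(z-t)]$ satisfies $\Delta(\cdot,t_0)\ne0$. On the other hand, $\Delta(\cdot,t)=0$ for $t\in Z(U)$. Choose $z_0$ such that $\Delta(z_0,t_0)\neq0$ and such that $z_0-t$ is not a pole of $M$ for any $t$ in the countable set $Z(U)\cup Y\cup\{t_0\}$. By Lemma \ref{lem:addition}, $\Delta(z_0,\cdot)$ is a nonzero quasi-abelian function. It vanishes on $Z(U)$ and has no pole in $Y$. Multiplying it by one sine function for each progression in $Y$, we obtain a nonzero quasi-abelian function which vanishes on $\Lambda$.
\end{proof}

\begin{remark}\label{rem:limits}
The results also apply to many sets which are not recurrent. Suppose that every finite tuple in $\Lambda'$ is a limit of translates of tuples in $\Lambda$. By lower semicontinuity, \eqref{eq:proper} passes from $\Lambda$ to $\Lambda'$. If $h\ne0$ is an entire vector annihilating $J[\Lambda']$, then the kernel $f(z)\cdot h(-w)$ annihilates $\Lambda'$. So if $\Lambda'+i\R$ is a uniqueness set for every $\Oc_n$, the same is true of $\Lambda+i\R$.
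\end{remark}

\section{Proof of Theorem \ref{thm:exp} and Proposition \ref{prop:theta}}\label{sec:exp}

Let $D\neq0$ be entire of exponential type. Jensen's formula and Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Titchmarsh} provide a constant $C$ with the following property. For $r\ge1$, the function $D$ has at most $Cr$ zeros $a$ with $|a|\le2r$, counted with multiplicity, and
\begin{equation}\label{eq:landau}
\Big|\frac{D'(z)}{D(z)}-\sum_{|a|\le2r}\frac1{z-a}\Big|\le C\qquad(|z|\le r).
\end{equation}

\begin{lemma}\label{lem:limit}
Suppose that a nonzero kernel \eqref{eq:kernel} annihilates $\Lambda$, and that $f_1,\dots,f_N$ are of exponential type. Then a nonzero exponential polynomial of rank at most $N$ vanishes on $\Lambda$.
\end{lemma}

\begin{proof}
Let $D_j$ be the Wronskian of $f_1,\dots,f_j$, and let $D_0=1$. These are nonzero functions of exponential type. By the classical factorization of a linear differential operator, every linear combination $y$ of the $f_j$ satisfies
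$$
(\partial-b_N)\cdots(\partial-b_1)y=0,\qquad b_j=\frac{D_j'}{D_j}-\frac{D_{j-1}'}{D_{j-1}}.
$$

By \eqref{eq:landau}, the area integral of $\sum_j|D_j'/D_j|$ over $\{|z|<r\}$ is $O(r^2)$. Fix $R>0$. For large $r$ this disc contains at least $cr^2/R^2$ disjoint discs of radius $R$, with an absolute $c>0$, and only $O(r)$ of them contain a zero of some $D_j$. On one of the others the integral is at most $C'R^2$, where $C'$ does not depend on $R$. By the mean value property, the $b_j$ are bounded independently of $R$ on the concentric disc of radius $R/2$.

Let $R\to\infty$. The theorems of Montel and Liouville give points $z_\nu$ such that each $b_j(z_\nu+\cdot)$ converges locally uniformly to a constant $\xi_j$. Moving the $z_\nu$ slightly, we may assume that $g(-z_\nu)\neq0$. Then
$$
y_\nu(t)\coloneqq f(z_\nu+t)\cdot g(-z_\nu)
$$
is a nonzero solution of the translated equation, and it vanishes on $\Lambda$. Normalize $y_\nu$ so that $(y_\nu(0),\dots,y_\nu^{(N-1)}(0))$ is a unit vector. By continuous dependence on coefficients and initial values, a subsequence converges locally uniformly to a nonzero solution of $\prod_j(\partial-\xi_j)y=0$. This solution vanishes on $\Lambda$.
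\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
\textbf{Step 1: part (1).} Sufficiency follows from Lemmas \ref{lem:kernel}(1) and \ref{lem:limit}. For necessity, let $\psi\neq0$ be an exponential polynomial vanishing on $\Lambda$, and apply Lemma \ref{lem:kernel}(3) to $\psi$ or to $i\psi$.

\textbf{Step 2: $m\ge4n-1$.} If uniqueness fails, then by Lemma \ref{lem:limit} all $\lambda_k$ are zeros of a nonzero solution $y$ of an equation $\prod_{j=1}^{2n}(\partial-\xi_j)y=0$. Multiplying $y$ by an exponential and a constant, we may assume that $\xi_{2n}=0$ and that one of the $2n$ initial values equals $1$. Thus $y$ belongs to one of finitely many holomorphic families $y(t;p)$ with $p\in\C^{4n-2}$.

For fixed multiplicities $\mu_1,\dots,\mu_m$, the conditions
$$
\partial_t^{\mu_k-1}y(\lambda_k;p)=0,\qquad\partial_t^{\mu_k}y(\lambda_k;p)\neq0\qquad(1\le k\le m)
$$
define a complex submanifold of $\C^{4n-2}\times\C^m$ of dimension $4n-2<m$. Stratifying it by the rank of the projection to $\C^m$, we see that its image is a countable union of locally closed complex submanifolds of dimension less than $m$. Each of these lies locally in the zero set of a nonzero holomorphic function, and so meets $\R^m$ in a null set.

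\textbf{Step 3: $m\le4n-2$.} We show that uniqueness fails whenever the $\lambda_k$ are linearly independent over $\Q$. Adding points, we may assume that $m=4n-2$. Split the indices into $2n-1$ pairs, and let $l(k)$ be the number of the pair containing $k$. Choose distinct real $\vartheta_1,\dots,\vartheta_{2n-1}$ so close to $0$ that all the coefficients $c_j$ in
$$
\prod_{l=1}^{2n-1}\sin(\vartheta-\vartheta_l)=\re\sum_{j=1}^n c_je^{i(2j-1)\vartheta}
$$
are nonzero, as they are for $\sin^{2n-1}\vartheta$. For a matrix $u=(u_{jk})$ of unimodular numbers, define
$$
\Psi_u:\C^n\times\C^n\to\R^m,\qquad\Psi_u(a,b)=\Big(\re\sum_{j=1}^nc_ju_{jk}e^{a_j+b_j\lambda_k}\Big)_{k=1}^m.
$$
For $u^0_{jk}=e^{i(2j-1)\vartheta_{l(k)}}$ we have $\Psi_{u^0}(0,0)=0$. The differential at this point is
$$
(a,b)\mapsto\big(S_a(\vartheta_{l(k)})+\lambda_kS_b(\vartheta_{l(k)})\big)_{k=1}^m,\qquad S_a(\vartheta)=\re\sum_jc_ja_je^{i(2j-1)\vartheta}.
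$$
Here $S_a$ runs through all real forms of degree $2n-1$ in $\cos\vartheta$ and $\sin\vartheta$, which take arbitrary values at the $\vartheta_l$. The two points of each pair are distinct, so the differential is surjective. By the implicit function theorem, $\Psi_u$ has a zero $(a,b)$ with $\|b\|<1$ for every $u$ near $u^0$.

By Kronecker's theorem we can take $u_{jk}=e^{i\omega_j\lambda_k}$ with $\omega_1>1$ and $\omega_{j+1}>\omega_j+2$. Then the real part of $\psi(t)=\sum_jc_je^{a_j+(b_j+i\omega_j)t}$ vanishes at every $\lambda_k$. It does not vanish on $\R$, because the numbers $b_j+i\omega_j$ and their conjugates are all distinct. Lemma \ref{lem:kernel}(3) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:theta}]
Fix an irrational $\alpha\in(0,\frac12)$. For $0<q<1$, put
$$
\Theta(\zeta)=\sum_{k\in\Z}q^{k^2+2k\alpha}\zeta^k,\qquad\psi(x)=e^{2i\alpha x}\Theta(e^{2ix}),\qquad\Lambda=\{x\in\R:\re\psi(x)=0\}.
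$$
Choose $q<1/e$ so small that $\Theta\ne0$ and $|\Theta'/\Theta|<\alpha$ on the unit circle. Then $\arg\psi$ is strictly increasing and unbounded. So $\Lambda$ is nonempty, and the almost periodic function $\re\psi$ changes sign at each of its zeros. These sign changes persist under translation by good almost periods, so $\Lambda$ is uniformly recurrent.

For $\epsilon\in\{0,1\}$, let
$$
A_\epsilon(z)=\sum_{p\in2\Z+\epsilon}q^{(p+\alpha)^2/2}e^{i(p+\alpha)z},\qquad B_\epsilon(z)=\overline{A_\epsilon(\bar z)}.
$$
With $z=x+iy$, these functions are $O(\exp(y^2/(2\log(1/q))))$, so they lie in the Fock space. Writing two integers of equal parity as $k+l$ and $k-l$, we find
$$
\langle A(z),B(z)\rangle=q^{\alpha^2}\psi(x)\sum_{l\in\Z}q^{l^2}e^{-2ly}.
$$
By \eqref{eq:polar}, the maps $A\pm B\in\Oc_2$ have equal norms on $\Lambda+i\R$ and are not equivalent.

By Theorem \ref{thm:exp}(1), it remains to show that no exponential polynomial $P\ne0$ vanishes on $\Lambda$. Suppose that one does. As $x\to+\infty$, we have
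$$
P(x)=x^pe^{\beta x}\big(Q(e^{i\omega_1x},\dots,e^{i\omega_dx})+o(1)\big)
$$
with $p\in\N_0$, $\beta\in\R$, a Laurent polynomial $Q\ne0$, and real $\omega_j$ that are linearly independent over $\Q$. We may arrange that $\omega_1=2/M$ and $\omega_2=2\alpha/M$ for some $M\in\N$.

Let $\zeta_1,\dots,\zeta_d$ be unimodular with $\re(\zeta_2^M\Theta(\zeta_1^M))=0$. By Kronecker's theorem there are $\tau_\nu\to+\infty$ with $e^{i\omega_j\tau_\nu}\to\zeta_j$ for all $j$. The limit of $\psi(\tau_\nu+\cdot)$ again has strictly increasing argument, so its real part changes sign at $0$. Hence there are $\lambda_\nu\in\Lambda$ with $\lambda_\nu-\tau_\nu\to0$, and therefore $Q(\zeta)=0$. In other words, $Q$ vanishes at all points of the torus where
$$
\zeta_2^{2M}=-R(\zeta_1),\qquad R(\zeta)\coloneqq\Theta(\zeta^{-M})/\Theta(\zeta^M).
$$
Fix $\zeta_3,\dots,\zeta_d$ so that $Q$ remains nonzero. The product of $Q(\zeta_1,\rho\zeta_2,\zeta_3,\dots,\zeta_d)$ over all $\rho$ with $\rho^{2M}=1$ is a nonzero Laurent polynomial in $\zeta_1$ and $\zeta_2^{2M}$. It follows that $R$ is algebraic. Being meromorphic on $\C\setminus\{0\}$, it is rational.

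However, $\Theta(q^2\zeta)=q^{-1-2\alpha}\zeta^{-1}\Theta(\zeta)$, which gives $R(q^{2/M}\zeta)=q^{4\alpha}R(\zeta)$. The order of $R$ at the origin would thus be the irrational number $2\alpha M$, a contradiction.
\end{proof}

\section{Proof of the consequences for mixed states}

\begin{proof}[Proof of Theorem \ref{thm:stft}]
The substitution $z=x-i\omega$ maps $R_\theta(\R\times\Lambda)$ onto $e^{i(\pi-\theta)}(\R+i\Lambda)$. Since $x=(z+\bar z)/2$, for $f\in L^2(\R,\C^n)$ we have
$$
e^{\pi x^2}V_gf(x,\omega)=\int_\R f(t)\overline{P(t-x)}e^{-\pi t^2+2\pi tz}\,dt=\sum_{k=0}^p\bar z^kF_k(z)
$$
with $F_k\in\Oc_n$. Split the array $a_{kl}=z^lF_k(z)$, $0\le k,l\le p$, into its symmetric part $a^+$ and its antisymmetric part $a^-$. Then
$$
e^{2\pi x^2}\|V_gf\|^2=\sum_{k,l}\langle a_{kl},a_{lk}\rangle=\|a^+\|^2-\|a^-\|^2.
$$
Define $b^\pm$ in the same way from $h\in L^2(\R,\C^n)$. The entire maps $(a^+,b^-)$ and $(b^+,a^-)$ take values in a space of dimension $n(p+1)^2$. Their norms agree exactly where $\|V_gf\|=\|V_gh\|$. By hypothesis, equality on $R_\theta(\R\times\Lambda)$ therefore implies equality on $\R^2$.

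The Fourier transform of $|V_gf_j|^2$ at $(\xi,\eta)$ equals $(V_{f_j}f_j\cdot\overline{V_gg})(-\eta,\xi)$; see \cite{GKR}. The function $V_gg$ is a nonzero polynomial times a complex Gaussian, so it is nonzero almost everywhere. Hence $\sum_jV_{f_j}f_j=\sum_jV_{h_j}h_j$, and injectivity of the Fourier transform gives
$$
\sum_jf_j(s)\overline{f_j(t)}=\sum_jh_j(s)\overline{h_j(t)}\quad\text{for almost every }(s,t).
$$
This says that the operators $T_f,T_h:\C^n\to L^2(\R)$ with columns $f_j$ and $h_j$ satisfy $T_fT_f^*=T_hT_h^*$. They therefore differ by a unitary matrix, and $f\sim h$.

For $p=0$, the function $\|V_gf\|$ is a constant multiple of $e^{-\pi|z|^2/2}$ times the norm of the Bargmann transform of $f$. This transform maps $L^2(\R)$ bijectively onto the Fock space \cite[Section 3.4]{Groechenig}, which contains all exponentials. The last assertion is thus Theorem \ref{thm:rank} for the $\C^n$-valued Fock space.
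\end{proof}

\end{document}
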